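\documentclass[12pt,leqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath}
\def\C{\mathbb C}
\def\ann{\operatorname{ann}}
\def\diam{\operatorname{diam}}
\def\length{\operatorname{length}}
\def\area{\operatorname{area}}
\def\size{\operatorname{size}}
\def\capac{\operatorname{cap}}
\def\re{\operatorname{Re}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Point components and wandering domains]
{On point components of the complement of multiply connected wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Burkart and Lazebnik left open whether a multiply connected wandering domain
of infinite inner connectivity must have complementary components that are
single points. We show that the answer is negative, even for entire functions
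of order zero. We also show that it is affirmative if
$\log\log M(r,f)=O((\log r)^\alpha)$ for some $\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $f$ be a transcendental entire function. Its \emph{Fatou set} $F(f)$ is the
largest open set on which the iterates $f^k$ are normal, and
$J(f)=\C\setminus F(f)$ is its \emph{Julia set}; we refer to~\cite{Ber} for the
basic theory. A component $U_0$ of $F(f)$ is a \emph{wandering domain} if the
components $U_k$ containing $f^k(U_0)$ are pairwise distinct. The first example,
due to Baker~\cite{Ba76}, is multiply connected, and all multiply connected
components of $F(f)$ are wandering~\cite{Ba84}.

We write $M(r,f)$ for the maximum modulus, $D(a,r)$ for the open disc about $a$
of radius $r$, and $\ann(r,R)=\{z:r<|z|<R\}$. The following facts will be needed.

\begin{thma}
Let $U_0$ be a multiply connected wandering domain of $f$, let $z_0\in U_0$ and
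put $r_k=|f^k(z_0)|$.
\begin{itemize}
\item[(i)] The $U_k$ are bounded and tend to $\infty$, and $f:U_k\to U_{k+1}$ is
proper. For large $k$, the domain $U_{k+1}$ surrounds $U_k$ and $0$.
\item[(ii)] There exists $\vartheta>0$ such that
$\ann(r_k^{1-\vartheta},r_k^{1+\vartheta})\subset U_k$ for large $k$.
\item[(iii)] Let $A_k$ be the largest annulus about $0$ in $U_k$ containing the
annulus in {\rm(ii)}. If $K\subset U_0$ is compact, then $f^k(K)\subset A_k$ for
large $k$.
\end{itemize}
\end{thma}

Part (i) goes back to Baker~\cite{Ba84}. Parts (ii) and (iii) are due to
Bergweiler, Rippon and Stallard~\cite[Theorems~1.2 and~1.3]{BRS}.

The components of $\C\setminus U_k$ surrounded by $A_k$ will be called
\emph{inner components}. Following~\cite{BRS}, we say that $U_0$ has
\emph{infinite inner connectivity} if $U_k$ has infinitely many inner components
for all large~$k$. Examples are among the functions studied by Bergweiler and
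Zheng~\cite{BZ}. Rippon and Stallard~\cite{RS19} showed that such a domain has
uncountably many complementary components. Only countably many of them can have
interior, and they asked whether single points can occur
\cite[Question~9.5]{RS19}. Burkart and Lazebnik~\cite[Theorem~1.1]{BL}
constructed a function for which uncountably many complementary components are
points. They left open whether this happens for \emph{every} multiply connected
wandering domain of infinite inner connectivity. We answer this question.

For functions of small growth the answer is affirmative.

\begin{thm}\label{thm1}
Let $f$ be a transcendental entire function satisfying
\begin{equation}\label{growth}
\log\log M(r,f)=O\big((\log r)^\alpha\big)\quad\text{as } r\to\infty
\end{equation}
for some $\alpha<1$. Let $U_0$ be a multiply connected wandering domain of $f$
of infinite inner connectivity. Then every Jordan curve in $U_0$ which is not
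null-homotopic surrounds uncountably many components of $\C\setminus U_0$ that
are points.
\end{thm}

The function of Burkart and Lazebnik satisfies $\log M(r,f)=O((\log r)^2)$, so
their conclusion about point components is a special case. The theorem also
applies to the products in~\cite[Theorem~1.2]{BZ} whose complementary components
accumulate at the inner boundary.

In general the answer is negative.

\begin{thm}\label{thm2}
There exists an entire function of order zero with a multiply connected
wandering domain $U_0$ of infinite inner connectivity such that
$\C\setminus U_0$ has uncountably many components, none of which is a point.
\end{thm}

Order zero means that $\log\log M(r,f)=o(\log r)$. Thus Theorem~\ref{thm1} is
false for $\alpha=1$, even with $o$ in place of $O$.

Our starting point is the method of Bergweiler and Zheng~\cite{BZ}. They define
the factors of an infinite product by a recursion which is tuned so that the
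critical value produced by each factor has a prescribed position relative to the
next factor. They detect a geometric feature far out in some $U_k$, and carry it
back to $U_0$ by counting critical points in the Riemann-Hurwitz formula. (A
tuning of critical values also occurs in the work of Kisaka and
Shishikura~\cite{KS}.) In~\cite{BZ} the feature is an annulus of large modulus.
Here it is a long spiral, and we apply the recursion to $f'$ instead of~$f$.
Each factor of $f'$ has its zeros near a spiral, and the resulting critical
values lie at the outer end of the next spiral. One spiral is too short to be
useful if the order is zero, but the pull-backs of many consecutive ones join up.

For Theorem~\ref{thm1} we show that~\eqref{growth} prevents such an
accumulation. Beurling's inequality and winding arguments, which we use for
this, were applied to other questions on functions of small growth by Rippon and
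Stallard~\cite{RS13} and by Nicks, Rippon and Stallard~\cite{NRS}.

\section{Preliminaries}

The first lemma is the counting argument of~\cite[Lemma~2.3]{BZ}.

\begin{lemma}\label{count}
Let $g$ be entire, let $H$ be a bounded simply connected domain and let $G$ be a
finite union of bounded components of $g^{-1}(H)$. If $g:G\to H$ has degree $d$
and $p$ critical points, counted with multiplicity, then $G$ has $d-p$
components.
\end{lemma}
\begin{proof}
The components are simply connected by the argument principle. By the
Riemann-Hurwitz formula, one containing $r$ critical points is mapped with
degree $r+1$.
\end{proof}

We denote by $\widetilde U$ the union of a bounded domain $U$ and its bounded
complementary components. In the situation of Theorem~A, it is well known that
$f^k:\widetilde{U_j}\to\widetilde{U_{j+k}}$ is proper; cf.~\cite[Section~3]{BZ}.

\begin{lemma}\label{holes}
We have $\widetilde{U_j}\cap f^{-k}(U_{j+k})=U_j$, and $f^k$ maps each bounded
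component of $\C\setminus U_j$ onto a bounded component of $\C\setminus U_{j+k}$.
\end{lemma}
\begin{proof}
Let $X$ be such a component. Since $f^k(\partial X)\subset J(f)$, the set
$f^k(X)$ either contains $U_{j+k}$ or is disjoint from it. The first case is
impossible, as $f^k(X)$ is a compact subset of $\widetilde{U_{j+k}}$. It remains
to note that a proper holomorphic map sends each component of the preimage of a
continuum onto that continuum.
\end{proof}

The next result is a special case of an inequality of
Beurling~\cite[p.~96]{Beu}; see also~\cite{RS13}.

\begin{lemma}\label{beurling}
Let $f$ be entire, $0<r_1<r_2$ and $0<m<M(r_1,f)$. If
$\min_{|z|=r}|f(z)|\le m$ for $r_1<r<r_2$, then
$$\log\frac{M(r_2,f)}{m}\ge\frac13\sqrt{\frac{r_2}{r_1}}\,\log\frac{M(r_1,f)}{m}.$$
\end{lemma}

\begin{lemma}\label{channel}
Let $u$ be subharmonic near a closed rectangle of width $a$ and height $b$, with
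$u\le M$ for some $M>0$. Suppose that $u\le0$ on $N+1$ disjoint arcs which join
the top side to the bottom side in the rectangle. Then two of these arcs are
joined by a horizontal segment on which $u\le 6M\exp(-\pi Nb/(4a))$.
\end{lemma}
\begin{proof}
We may assume that the arcs are crosscuts. Two neighbouring ones bound a Jordan
domain of area at most $ab/N$, and they are joined in this domain by a segment
at height $b/2$. Let $\theta(y)$ be the length of the cross-section of the
domain at height $y$. By~\cite[Theorem~IV.6.1]{GM}, the harmonic measure of
either end, seen from the segment, is at most
$(8/\pi)\exp(-\pi\int dy/\theta(y))$, the integral being taken over an interval
of length $b/2$. By the Cauchy-Schwarz inequality this integral is at least
$Nb/(4a)$.
\end{proof}

\begin{lemma}\label{argument}
Let $g$ be entire and let $\Omega$ be a Jordan domain with no zero of $g$ on its
boundary. Suppose that $\partial\Omega$ consists of an arc $\Gamma$ on which
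$|g|$ is constant and from which $|g|$ increases into $\Omega$, two arcs on
which $\arg g$ is constant, and an arc $\gamma$. Then the change of $\arg g$
along $\gamma$ is, in modulus, at least that along $\Gamma$.
\end{lemma}
\begin{proof}
With the positive orientation, $\arg g$ decreases along $\Gamma$, while its
total change along $\partial\Omega$ is non-negative.
\end{proof}

We will also use the length-area method. Let $Z$ be a bounded component of
$\{\log|g|\le\lambda\}$ containing $\nu$ zeros, with no critical point on
$\Gamma=\partial Z$. Parametrise $\Gamma$ by $y=\arg g$, in an interval of length
$2\pi\nu$. Let $\sigma_y$ be the lift, starting at the point with parameter $y$,
of the radial segment from modulus $e^\lambda$ to modulus $e^{\lambda+b}$. We
call these lifts \emph{rays}, omitting the finitely many which meet critical
points. If the rays lie in a set $E$, then the Cauchy-Schwarz inequality gives
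\begin{equation}\label{la}
\int\length(\sigma_y)^2\,dy\le b\area(E).
\end{equation}
This holds for the Euclidean metric as well as for $|dz|/|z|$.

Finally, let $K$ be a non-degenerate continuum with connected complement and let
$\Phi$ map its complement conformally onto $\{|\omega|>1\}$, with
$\Phi(\infty)=\infty$. The \emph{Faber polynomial} $P_n$ is the polynomial part
of $\Phi^n$ at $\infty$.

\begin{lemma}\label{faber}
If $\log|\Phi(z)|\ge1/n$, then $|P_n(z)-\Phi(z)^n|\le n$.
\end{lemma}
\begin{proof}
We have $P_n=\Phi^n+\sum_{k\ge1}b_k\Phi^{-k}$ with $\sum k|b_k|^2\le n$ by
Grunsky's inequality~\cite[Section~3.1]{Pom}. Hence
$|P_n-\Phi^n|^2\le n\sum e^{-2k/n}/k\le n\log(1+n/2)$.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}

Put $h=\log|f|$ and $\mu(t)=\log M(e^t,f)$. Increasing $\alpha$, we may assume
that $0<\alpha<1$ and $\mu(t)\le\exp(t^\alpha)$ for large $t$. Let $\tau$ be the
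inverse function of $\mu$. Since $\mu$ is convex and $\mu(t)/t\to\infty$, the
quotient $\tau(b)/b$ decreases for large~$b$.

The \emph{size} of a path in $\C\setminus\{0\}$, or of a continuum on which
$\log z$ has a continuous branch, is the diameter of its image under such a
branch. We often work in the plane of $\zeta=\log z$, where \emph{translate}
means translate by a multiple of $2\pi i$. Positive constants are denoted by $C$
and~$c$.

\begin{lemma}\label{valley}
Let $t$ be large.
\begin{itemize}
\item[(a)] We have $h>\mu(t)-1$ on some circle $\log|z|=t'$ with
$t\le t'\le t+5t^\alpha$.
\item[(b)] A continuum $K$ with $\min_K\log|z|=t$ on which $h\le\mu(t)-1$ has
size at most $Ct^\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{beurling}, since
$\mu(t+5t^\alpha)\le\exp(2t^\alpha)$.

For (b) we may replace $K$ by a component of
$\{\log|z|\ge t,\ h\le\mu(t)-1\}$, which is arcwise connected. Let $K^*$ be a
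component of its preimage in the $\zeta$-plane. By (a) it lies in the strip
$t\le\re\zeta\le t+5t^\alpha$. By the maximum principle, no path in
$\{\re\zeta\ge t,\ h(e^\zeta)<\mu(t)\}$ joins a point to one of its other
translates. In particular, the translates of $K^*$ are disjoint. Put
$N=\lceil5t^\alpha\rceil$. If $K^*$ had vertical extent at least $10N$, then
$N+1$ translates would cross a rectangle of height $N$ and width $6t^\alpha$.
Lemma~\ref{channel}, applied to $h(e^\zeta)-\mu(t)+1$, would join two of them by
a segment on which $h(e^\zeta)<\mu(t)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{ridge}
Let $\lambda$ be large and $t=\tau(\lambda+1)$. Suppose that
$h(z)\ge\lambda+2$ and $\log|z|\le t'\le2t$. Then $z$ can be joined to the circle
$\log|w|=t'$ by a path in $\{h\ge\lambda\}$ of size at most
$t'-\log|z|+Ct^\alpha$.
\end{lemma}
\begin{proof}
Move horizontally to the right from $\log z$ in the half-plane $\re\zeta\ge t$.
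The components of $\{h(e^\zeta)\le\lambda\}$ in this half-plane which we meet
have diameter at most $Ct^\alpha$ by Lemma~\ref{valley}. By the maximum
principle, none of them separates $\log z$ from $+\infty$ in the half-plane. We
may therefore go round each of them along its boundary.
\end{proof}

Let $Y$ be a closed Jordan domain with analytic boundary. An \emph{exit} from
$z\in\partial Y$ is a piecewise analytic path which starts at $z$, avoids $0$ and
the interior of $Y$, and ends at a point $w$ with
$\log|w|\ge3+\max_{\xi\in Y}\log|\xi|$.

\begin{lemma}\label{step}
Let $Y,Y'$ be such domains, with boundaries sufficiently far from~$0$, and let
$f$ map the interior of $Y$ properly onto that of $Y'$. Suppose that every
$w\in\partial Y'$ has a simple exit of size at most $\eta\log|w|$, where
$\eta\le1/10$. Then every $z\in\partial Y$ has a simple exit of size at most
$$C\big(\eta\log|z|+(\log|z|)^\alpha\big).$$
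If $0\notin Y$, then $\size(Y)\le C(\eta t_0+t_0^\alpha)$, where
$t_0=\min_Y\log|z|$.
\end{lemma}
\begin{proof}
We first construct an exit which need not be simple. Let
$\beta=\max_{Y'}\log|w|$, and put $t_0=-\infty$ if $0\in Y$. If
$t_0\ge\tau(\beta+1)$, then $\size(Y)\le Ct_0^\alpha$ by Lemma~\ref{valley}. We
can then follow $\partial Y$ to an outermost point and continue radially.

Suppose that $t_0<\tau(\beta+1)$. Take a simple exit from $f(z)$, of size $s$,
and let $\gamma$ be a lift of it starting at $z$. With $b=h(z)$ we have
$3\le s\le\eta b$ and $b\le\beta\le b+s-3$, and $|h-b|\le s$ on $\gamma$. Put
$$t=\tau(b+s+1),\qquad J=\eta t+t^\alpha,\qquad t'=\tau(b+s+4)+6t^\alpha+3.$$
By Lemma~\ref{valley}(a), the component of $\{h\le b+s+3\}$ containing $0$ lies
in $\log|w|\le t'-3$, and it contains $Y\cup\gamma$. Moreover,
$\log|w|\ge\tau(b-s)$ on $\gamma$, and
\begin{equation}\label{band}
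t'-\tau(b-s-3)\le CJ,
\end{equation}
since $\tau(b)/b$ decreases. In particular, $t/2\le\log|z|\le2t$.

We claim that $\size(\gamma)\le CJ$. Choose $\lambda\in[b-s-3,b-s-2]$ such that
the component $Z$ of $\{h\le\lambda\}$ containing $0$ has no critical point on
its boundary. Let $\nu$ be the number of zeros in $Z$. The function $\lambda-h$
is the sum of the Green's functions of $Z$ with poles at these zeros. At a fixed
point where $f\ne0$, each of them is at most $2t+C$. Hence $\nu\ge b/(3t)$.

Consider the rays from $\partial Z$ to the level $h=b+s+3$. By~\eqref{band} they
lie in an annulus of logarithmic area at most $CJ$. So~\eqref{la} yields a ray
$\sigma$ with
$$\size(\sigma)^2\le CsJ/\nu\le CJ^2.$$
We prolong $\sigma$ inwards by an arc in $Z$, until $\log|w|\le\tau(\lambda+1)$.
By Lemma~\ref{valley}(b) this arc has size at most $Ct^\alpha$. Using
Lemma~\ref{ridge}, we prolong $\sigma$ outwards in $\{h\ge b+s+1\}$ to the circle
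$\log|w|=t'$. The resulting path $\sigma^*$ has size at most $CJ$, crosses an
annulus containing $\gamma$, and meets $\gamma$ only along~$\sigma$.

If $\log\gamma$ has vertical extent at least $\size(\sigma^*)+2\pi(n+1)$, then it
meets $n+1$ consecutive translates of $\log\sigma$. As $\gamma$ is simple, we can
apply Lemma~\ref{argument} to $f(e^\zeta)$, the two extreme translates and an arc
of $\log\gamma$ between them. This gives $2\pi\nu n\le s$ and thus
$n\le\eta t$. The claim follows.

At the end of $\gamma$ we have $h\ge\beta+3$, while $h<\beta$ in the interior of
$Y$. Lemma~\ref{ridge} thus prolongs $\gamma$ to an exit of size at most $CJ$.

It remains to obtain simple exits. If $0\notin Y$, take an exit from an
innermost point of $Y$. In the $\zeta$-plane the interior of $Y$ avoids all its
translates, which gives the bound for $\size(Y)$. Simple exits are then obtained
by following $\partial Y$ as above. If $0\in Y$, erase the loops of the exit in
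the $\zeta$-plane. If the result is not simple in the $z$-plane, its first
self-intersection closes a Jordan curve around $0$, and hence around the
interior of $Y$. We stop at an outermost point visited up to then and continue
radially. This increases the size by at most~$3$.
\end{proof}

Put $y_k=\log r_k$ and let $e^{t_k}$ be the inner radius of $A_k$. For large $k$
we have $\log|z|\ge y_{k-1}$ on $U_k$, and
$y_{k-1}\le t_k\le(1-\vartheta)y_k$. Since $h$ is positive and harmonic in $A_k$,
Harnack's inequality shows that $y_{k+1}$ is comparable to $\mu(y_k)$ and to the
mean of $h$ on $|z|=r_k$. In particular, $y_{k+1}/y_k\to\infty$.

\begin{lemma}\label{size}
There are arbitrarily large $k$ for which $U_k$ has an inner component contained
in a closed Jordan domain $Y$ with $0\notin Y$ such that, with
$t=\min_Y\log|z|$,
$$y_{k-1}\le t\le t_k,\qquad\size(Y)\le Ct^\alpha,\qquad\log y_k=o(t^{1-\alpha}).$$
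\end{lemma}
\begin{proof}
Let $k$ be large, let $X$ be an inner component of $U_k$, and let $\Gamma$ be a
Jordan curve in $U_k\cap D(0,r_k)$ surrounding $X$. For large $n$ we have
$f^n(\Gamma)\subset A_{k+n}$, so $f^n(X)$ is an inner component. Choose $R$
between $e^{t_{k+n}}$ and $\min_\Gamma|f^n|$ such that the component $Y$ of
$\{|f^n|\le R\}$ containing $X$ has no critical point of $f^n$ on its boundary.
Then $Y$ lies inside $\Gamma$. The sets $Y_j=f^j(Y)$, $j\le n$, are closed Jordan
domains, $\partial Y_j\subset U_{k+j}$ by Lemma~\ref{holes}, and $Y_n$ is a round
disc.

By Lemma~\ref{step} and downward induction, every $w\in\partial Y_j$ has a simple
exit of size at most $\eta_j\log|w|$, where
$$\eta_j\le\sum_{i\ge j}C^{i-j+1}y_{k+i-1}^{\alpha-1}\le C'y_{k+j-1}^{\alpha-1}\le\frac1{10}.$$
We apply Lemma~\ref{step} once more, with $\eta=\eta_1$, and note that
$\log|z|\le y_k$ on $Y$. Thus every $z\in\partial Y$ has an exit of size at most
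$C(\log|z|)^\alpha$, and $\size(Y)\le Ct^\alpha$ if $0\notin Y$.

We can arrange that $0\notin Y$ and $t\ge t_k/2$. Indeed, some inner component
$X^*$ meets the circle $\log|z|=t_k$. If $0\notin X^*$, we take $X=X^*$ and a
curve $\Gamma$ which does not surround~$0$. If $0\in X^*$, the bound for the
exits shows that the domain $Y^*$ associated with $X^*$ contains the disc
$\log|z|\le t_k/2$. We then take another inner component $X$ and curves around
$X$ and $X^*$ with disjoint interiors.

It remains to see that $\liminf(\log y_k)/t_k^{1-\alpha}=0$. As $f$ has no zeros
in $A_k$, it has at most $\exp(2t_k^\alpha)$ zeros in $D(0,r_k)$. Jensen's formula
gives $\log y_{k+1}\le\log y_k+3t_k^\alpha$. If $\log y_k\ge ct_k^{1-\alpha}$ for
all large $k$, then
$$cy_k^{1-\alpha}\le ct_{k+1}^{1-\alpha}\le\log y_{k+1}\le(\log y_k)^C,$$
which is absurd.
\end{proof}

\begin{lemma}\label{small}
Let $Q$ be the interior of a Jordan curve in $U_0$ which is not null-homotopic,
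and let $\delta>0$. Then $Q$ contains two components of $\C\setminus U_0$ of
diameter less than $\delta$.
\end{lemma}
\begin{proof}
We may assume that the closed $\delta$-neighbourhood of $\partial Q$ lies in
$U_0$. Constants may now depend on $Q$ and $\delta$. Let $k$, $Y$ and $t$ be as
in Lemma~\ref{size}, let $s=Ct^\alpha$ be the bound for $\size(Y)$, and put
$F=f^k$ and $u=\log|F|$. By Theorem~A(iii), we can apply Harnack's inequality to
$u-t_k$ on a fixed subdomain of $U_0$. For large $k$ this gives
\begin{equation}\label{ubounds}
u>t+2s\ \text{ on }\partial Q,\qquad
u\le Cy_k\ \text{ in the $\delta$-neighbourhood of }Q.
\end{equation}
Since $Q$ meets $J(f)$, there is a large $j$ such that $f^j(Q)$ meets $D(0,1)$
while $f^j(\partial Q)\subset A_j$. Then $f^j(Q)\supset U_{j-2}$. So there is a
closed disc $D\subset Q$, independent of $k$, on which $u\le Cy_{k-2}\le t/2$.

For $t-2s\le\lambda\le t-s$, let $Z_\lambda\subset Q$ be the component of
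$\{u\le\lambda\}$ containing $D$ and let $\nu(\lambda)$ be the number of zeros of
$F$ in it. Writing $\lambda-u$ as a sum of Green's functions and averaging over
$D$, we find that $\nu(\lambda)\ge ct$. By the Cauchy-Schwarz inequality,
$$\int_{t-2s}^{t-s}\frac{\length(\partial Z_\lambda)^2}{2\pi\nu(\lambda)}\,d\lambda\le\area(Q).$$
We can thus fix $Z=Z_\lambda$, with no critical point on its boundary, such that
$$\length(\partial Z)\le C\sqrt N,\quad\text{where}\quad
N=\lfloor\nu(\lambda)/s\rfloor\ge ct^{1-\alpha}.$$

Divide $\partial Z$ into $N$ arcs $I_1,\dots,I_N$ on which $\arg F$ changes by
the same amount. This amount is at least $2\pi s$. Consider the rays from
$\partial Z$ to the level $u=t+2s$. By~\eqref{la} we can choose a ray $\sigma_n$
starting from each $I_n$ such that $\sum_n\length(\sigma_n)\le C\sqrt N$. For
$5i+5\le N$, let $G_i$ consist of $\sigma_{5i+1}$, $\sigma_{5i+5}$ and the arc of
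$\partial Z$ between them. Let $Z^+$ be the component of $\{u<t+2s\}$ containing
$Z$, and let $\Omega_i$ be the part of $Z^+\setminus Z$ cut out by $G_i$. The
$\Omega_i$ are disjoint. At least $N/20$ of the $G_i$ have length less than
$\delta/100$, and we consider only these.

Some ray starting from $I_{5i+3}$ meets a component $Y_i$ of $F^{-1}(Y)$. On
$Y_i$ we have $t\le u\le t+s$, and $\arg F$ has a continuous branch which varies
by at most $s$. By Lemma~\ref{argument}, $Y_i$ meets neither $\sigma_{5i+1}$ nor
$\sigma_{5i+5}$. Hence $Y_i\subset\Omega_i$. By Lemma~\ref{holes}, each $Y_i$
contains a component of $\C\setminus U_0$. It therefore suffices to show that two
of the $Y_i$ have diameter less than~$\delta$.

Suppose not, and take a square grid of mesh $\delta/100$. If
$\diam Y_i\ge\delta$, then $Y_i$ has a point at distance at least $\delta/3$ from
$G_i$. So $Y_i$ contains an arc joining the long sides of a rectangle which is
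made of three grid squares and is disjoint from $G_i$. At least $cN$ of the $Y_i$
cross the same rectangle in this way. By Lemma~\ref{channel}
and~\eqref{ubounds}, two of them, $Y_i$ and $Y_{i'}$, are joined in this
rectangle by a segment on which
$$u\le t+s+Cy_ke^{-cN}<t+2s.$$
Here we used that $\log y_k=o(N)$. The segment lies in $Z^+$ and avoids $G_i$, so
it lies in $\Omega_i$. This contradicts $Y_{i'}\subset\Omega_{i'}$.
\end{proof}

The two components in Lemma~\ref{small} can be enclosed in disjoint closed Jordan
domains in $Q$ which have diameter less than $2\delta$ and boundary in $U_0$. We
apply the lemma again in each of these domains, and continue with $\delta\to0$.
Each nested sequence of domains obtained in this way shrinks to a point of
$\C\setminus U_0$ which is surrounded by arbitrarily small curves in $U_0$. Such
a point is a component of $\C\setminus U_0$. There are uncountably many nested
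sequences, and Theorem~\ref{thm1} follows.

\section{Proof of Theorem~\ref{thm2}}

We construct polynomials $f_j(z)=c_jz^{m_j}+\cdots$ of degree $m_j$, for
$j\ge j_0$, with
$$f_j(0)=0,\qquad f_{j+1}'=f_j'R_j,\qquad R_j(0)=1,$$
and put $f=\lim f_j$. With each $j$ we associate a number $x_j>0$ and the discs
$$B_j=D(0,e^{x_j/2}),\qquad D_j=D(0,e^{2x_j}).$$
The indices are grouped into blocks $k_b\le j<k_{b+1}$, where $k_0=j_0$. The
first index of a block creates a critical point whose orbit leaves the discs
$D_j$ at the end of the block. This splits off a new complementary component.
The other indices make that component wind many times around the origin.

In this section $C$ and the implied constants in $O(\cdot)$ are absolute, and
$o(1)$ denotes a quantity which is arbitrarily small, uniformly in $j\ge j_0$, if
$j_0$ is large.

We start with $m_{j_0}=16^{j_0+1}$, $f_{j_0}(z)=e^{-m_{j_0}}z^{m_{j_0}}$,
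$x_{j_0-1}=j_0^2$ and $x_{j_0}=m_{j_0}j_0^2$. The following properties will be
maintained:
\begin{equation}\label{inv1}
\begin{gathered}
m_j\ge16^j,\qquad\tfrac12m_jx_j\le x_{j+1}\le3m_jx_j,\qquad\log m_{j+1}=o(x_j),\\
-\tfrac32m_jx_{j-1}\le\log|c_j|\le-m_j .
\end{gathered}
\end{equation}
Moreover, the zeros of $R_j$ will lie in $\ann(e^{0.9x_j},e^{1.1x_j})$, and there
will be a number $q_j$ such that
\begin{equation}\label{inv2}
|q_j|\ge e^{0.9x_j}\quad\text{and}\quad R_j(z)=1+O(z/q_j)\ \text{ for }|z|\le|q_j|.
\end{equation}
The last condition in~\eqref{inv1} passes from $j$ to $j+1$, because
$m_{j+1}c_{j+1}=m_jc_j\prod(-1/\zeta)$, the product being taken over the zeros of
$R_j$.

By~\eqref{inv2}, $f$ is a transcendental entire function whose critical points
are $0$ and the zeros of the $R_j$. Let $g$ denote $f$ or any $f_i$ with $i>j$.
Since the zeros of $f_j'$ have modulus at most $e^{1.1x_{j-1}}$, we have
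\begin{equation}\label{deriv}
g'(z)=(1+o(1))\,c_jm_jz^{m_j-1}R_j(z)\quad\text{for }e^{2x_{j-1}}\le|z|\le e^{2x_j}.
\end{equation}
Integrating the bound
$|f_j'(z)|\le|c_j|m_j(|z|+e^{1.1x_{j-1}})^{m_j-1}$, and the corresponding bound
for $|f_j'(z)-c_jm_jz^{m_j-1}|$, we also obtain
\begin{equation}\label{mono}
g(z)=(1+o(1))\,c_jz^{m_j}\quad\text{for }e^{2x_{j-1}}\le|z|\le2|q_j|/x_j.
\end{equation}
When we integrate~\eqref{deriv} along a radius below, \eqref{mono} shows that the
part of the radius in $B_j$ is negligible.

\subsection*{The first index of a block}
Let $k=k_b$. We put $a=q_k=e^{x_k}$ and $R_k(z)=1-z/a$, so that
$m_{k+1}=m_k+1$. Writing $m=m_k$, we deduce from~\eqref{deriv} that
\begin{equation}\label{open1}
g(a)=(1+o(1))\frac{c_ka^m}{m+1}
\end{equation}
and
\begin{equation}\label{open2}
g(z)=c_kz^m\Big(1+o(1)-(1+o(1))\frac{mz}{(m+1)a}\Big)
\quad\text{for }a\le|z|\le e^{2x_k}.
\end{equation}
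The last index $l=k_{b+1}-1$ of the block will be the first $l\ge k+2$ for which
\begin{equation}\label{stop}
\sum_{k<i<l}\frac1i\ge N_b:=\prod_{k_0<i\le k}m_i
\qquad\text{and}\qquad x_l\ge\exp(5x_{k_0}).
\end{equation}
For $k<j\le l$ we define
$$v_j=f_j^{\,j-k}(a),\qquad x_j=\log|v_j|.$$
We will also have a point $w_j$, and we put
$$\Delta_j=\log|w_j/v_j|,\qquad L_j=\Delta_j/j^2.$$
The first of these points is $w_{k+1}=v_{k+1}\exp(m_k\sqrt{x_k})$. We will
maintain
\begin{equation}\label{inv3}
\sqrt{x_j}\le\Delta_j\le2x_j/\sqrt{x_k}\qquad\text{and}\qquad\log(m_jx_j)=o(L_j).
\end{equation}
For $j=k+1$ this is clear, since by~\eqref{open1}
\begin{equation}\label{xopen}
x_{k+1}=\log|c_k|+m_kx_k-\log(m_k+1)+o(1).
\end{equation}

\subsection*{The other indices}
Let $k<j\le l$. We omit the index $j$ from $m,c,x,v,w,\Delta,L$, and put
$T_0=(mx)^5$. Thus $\log T_0=o(L)$. Let
$$\Sigma_j=\{we^{-t+iy}:-1\le t\le L,\ |y|\le1\},\qquad
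K_j=\Sigma_j\cup\{we^{-t+i\varphi(t)}:0\le t\le t_1\}.$$
Here $\varphi$ is continuous, vanishes on $[0,L]$, is linear on $[L,t_1-L]$ and
is constant on $[t_1-L,t_1]$. We write $p=we^{-t_1+i\varphi(t_1)}$ for the inner
end of $K_j$. For $j<l$ we take $t_1=3L$ and slope $j$, so that
$\varphi(t_1)=\Delta/j$. For $j=l$ we choose $t_1$ and
$\varphi(t_1)\in[0,2\pi)$ such that $p=-\frac12T_0^{3/4}v$. Then
$t_1=\Delta-o(L)$ and the slope is at most $1$.

Let $\Phi$ be the conformal map associated with $K_j$ as in Lemma~\ref{faber} and
put $G=\log|\Phi|$. Since $K_j\subset\overline{D(0,e|w|)}$ and
$\capac K_j\ge(e-1)|w|/4$, we have $G(0)\le\log(4e/(e-1))<1.9$. In logarithmic
coordinates, the curve $-we^{-t+i\varphi(t)}$, continued radially to
$-3\le t\le t_1+1$, has distance at least $1/j$ from $K_j$ and length at most
$2jL$ if $j<l$. If $j=l$, it has distance at least $1$ and length at most
$2\Delta$. At its outer end we have $G\ge2$. Harnack's inequality yields
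\begin{equation}\label{green}
G(0)\ge e^{-C\Delta}.
\end{equation}

In the disc $D(p,e^L|p|/2)$, the set $K_j$ is a radial slit ending at $p$. So $G$
is a positive harmonic function of $u=\sqrt{1-z/p}$ in the half-disc $\re u>0$,
$|u|<u_0=(e^L/2)^{1/2}$, and it vanishes on the diameter. By reflection,
$\log\Phi=i\theta+\sum_{n\ge1}\kappa_nu^n$ with $\theta$ real and
$\kappa=\kappa_1>0$. The positivity of $G$ and the inequality
$|\sin n\psi|\le n\sin\psi$ give $|\kappa_n|\le n\kappa u_0^{1-n}$. Hence
$$\log\Phi(z)=i\theta+\kappa\big(u+O(e^{-L/2})\big)\quad\text{for }|z|\le|p|.$$
In particular, $\kappa=(1+o(1))G(0)$. We now put
$$n=\lceil T_0/\kappa\rceil,\qquad T=n\kappa,\qquad q=q_j=2p/T,\qquad
R_j=P_n/P_n(0),$$
where $P_n$ is the Faber polynomial of $K_j$. Then $T=T_0+O(1)$, and
by~\eqref{green}
\begin{equation}\label{degree}
m_{j+1}\ge m^2\qquad\text{and}\qquad\log m_{j+1}\le C\Delta.
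\end{equation}
Since $Te^{-L/2}=o(1)$, we have
$n\log(\Phi(z)/\Phi(0))=T(u-1)+o(1)$ for $|z|\le|p|$, and $nG(0)=T+o(1)$.

Let $K_j'$ be the closed Jordan domain bounded by the curve $nG=T/2$. It contains
$K_j$ and lies in $\{|p|/2<|z|<10|w|\}$. As $n=o(e^{T/2})$, Lemma~\ref{faber}
shows that $P_n=(1+o(1))\Phi^n$ on $\partial K_j'$ and outside $K_j'$. Thus all
zeros of $R_j$ lie in $K_j'$, and $|R_j|\le2e^{-T/2}$ on $K_j'$. For $z=qs$ we
have $u=\sqrt{1-2s/T}$, and so
\begin{equation}\label{Rexp}
\begin{aligned}
R_j(qs)&=(1+o(1))e^{-s}&&\text{for }s\in\C,\ |s|\le T^{1/3},\\
|R_j(qs)|&\le3e^{-s}&&\text{for }0\le s\le T/2.
\end{aligned}
\end{equation}
Schwarz's lemma now gives~\eqref{inv2}. Since $m=o(T^{1/3})$, it follows
from~\eqref{deriv} and~\eqref{Rexp} that
\begin{equation}\label{gamma}
g(qs)=(1+o(1))\,cmq^m\int_0^st^{m-1}e^{-t}\,dt\quad\text{for }\frac1x\le s\le\frac T2.
\end{equation}
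In particular, $g(p)=(1+o(1))cq^mm!$. The standard bound
$|(\Phi^{-1})'(\omega)|\le\capac K_j/(1-|\omega|^{-2})$ shows that
$\partial K_j'$ has length at most $Cn|w|$. On this curve
$|g'|\le\exp(2mx-T/2)$ by~\eqref{deriv}. By the maximum principle,
\begin{equation}\label{flat}
g(z)=(1+o(1))\,cq^mm!+o(1)\quad\text{for }z\in K_j'.
\end{equation}

Next we follow the orbit of $a$. We claim that
\begin{equation}\label{track}
g^{\,j-k}(a)=v_j\big(1+O(e^{-x_j/4})\big).
\end{equation}
By induction, the orbit of $a$ under $f_j$ passes through points $(1+o(1))v_i$,
$k<i<j$. These lie well inside the annuli where~\eqref{mono} holds with index
$i$, and near them $|zf_j'/f_j|\le2m_i$. In $D_{j-1}$ we have
$g'/f_j'=1+O(e^{-x_j/2})$. Integrating along radii, we find that
$g/f_j=1+O(e^{-x_j/2})$ at $a$ and near these points. The relative distance
between the two orbits at time $j-k$ is therefore at most
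$$Ce^{-x_j/2}\prod_{k<i<j}3m_i\le Ce^{-x_j/2}6^jx_j,$$
which proves~\eqref{track}.

If $j<l$, we put
$$w_{j+1}=cq^mm!.$$
This is the tuning of the critical values. Since $\log|q|=x+\Delta-3L-o(L)$, we
deduce from~\eqref{mono} and~\eqref{track} that $v_{j+1}=(1+o(1))cv^m$. Hence
\begin{equation}\label{rec}
x_{j+1}=\log|c|+mx+o(1),\qquad
(1-4/j^2)\,m\Delta\le\Delta_{j+1}\le m\Delta.
\end{equation}
The integral in~\eqref{gamma} is at least $e^{-1}(mx)^{-m}$ times its limit as
$s\to\infty$, and $m\log(mx)=o(L_{j+1})$. So~\eqref{gamma} and~\eqref{flat} give
\begin{equation}\label{into}
f\big(K_j'\cup[q_j/x_j,\,p]\big)\subset\Sigma_{j+1}\quad\text{for }k<j<l.
\end{equation}

If $j=l$, we put $x_{l+1}=3mx$. Now $q=-(1+o(1))vT_0^{-1/4}$, so~\eqref{flat}
yields
\begin{equation}\label{low}
f(K_l')\subset B_{l+1}.
\end{equation}
By~\eqref{track} we have $f^{l-k}(a)=qs$ with $s=-(1+o(1))T_0^{1/4}$. We
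integrate~\eqref{deriv} along the radius to this point, using~\eqref{Rexp} and
$m=o(|s|)$. This gives
$$|f(qs)|=(1+o(1))\,|c|m|q|^m|s|^{m-1}e^{-\re s}\ge e^{|s|/2}>e^{6mx}.$$
Thus
\begin{equation}\label{high}
f^{l+1-k}(a)\notin\overline{D_{l+1}},
\end{equation}
while $f^{j-k}(a)\in D_j$ for $k\le j\le l$.

We check that the induction continues. By~\eqref{xopen} and~\eqref{rec} we have
$x_{j+1}=m_jx_j(1-O(x_{j-1}/x_j))$ for $k\le j<l$. Together with~\eqref{rec}
this gives the bounds for $\Delta_{j+1}$ in~\eqref{inv3}. By~\eqref{degree}
and~\eqref{rec} we have $\log m_{j+1}\le C\Delta_{j+1}/m_j=o(L_{j+1})$ for
$k<j<l$, and $\log x_{j+1}\le2\log\Delta_{j+1}=o(L_{j+1})$. So~\eqref{inv3} holds
for $j+1$. The conditions~\eqref{inv1} follow from these formulas
and~\eqref{degree}. Since the harmonic series diverges, every block ends.

For $e^{x_j/2}\le r\le e^{x_{j+1}/2}$ we have $M(r,f)\le r^{5m_{j+1}}$. By
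\eqref{degree} and~\eqref{inv3}, $(\log m_{j+1})/x_j\to0$ as $j\to\infty$. Hence
$f$ has order zero.

\subsection*{The wandering domain}
It follows from~\eqref{mono}, \eqref{inv1} and the formulas for $x_{j+1}$ that
$$f(\overline{B_j})\subset B_{j+1}.$$
On the annulus $V_j=\overline{B_{j+1}}\setminus D_j$ we have
\begin{equation}\label{fast}
\log|f(z)|=\log|c_{j+1}|+m_{j+1}\log|z|+o(1)\ge\tfrac15m_{j+1}\log|z|.
\end{equation}
This exceeds $2x_{j+1}$. To see this, use~\eqref{degree} if $j$ is not the first
index of a block, and use~\eqref{xopen} and
$\log|c_{j+1}|=\log|c_j|-x_j+o(1)$ if it is. So $f$ maps $V_j$ into the interior
of $V_{j+1}$. Hence $V_{k_0}$ lies in a component $U_0$ of $F(f)$ in which the
iterates tend to $\infty$. As $f(0)=0$, it is multiply connected and thus
wandering.

Let $X_0$ be the set of all $z\in D_{k_0}$ such that $f^i(z)\in D_{k_0+i}$ for
all $i$. We claim that
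\begin{equation}\label{compl}
D_{k_0}\setminus U_0=X_0.
\end{equation}
A point of $D_{k_0}\setminus X_0$ is eventually mapped into some $V_j$. By the
maximum principle, every component of the set of points in $D_{k_0}$ with
$f^i(z)\notin\overline{D_{k_0+i}}$ reaches $\partial D_{k_0}$. Thus
$D_{k_0}\setminus X_0\subset U_0$. On the other hand, \eqref{fast}
and~\eqref{inv1} show that for $z\in V_{k_0}$
$$\frac{\log|f^i(z)|}{x_{k_0+i}}\ge\frac{m_{k_0+i}}{15^im_{k_0}}\to\infty.$$
By Harnack's inequality the left side tends to $\infty$ throughout $U_0$. So
$U_0\cap X_0=\emptyset$, and~\eqref{compl} follows.

Fix a block $k\le j\le l$. For $k\le j\le l+1$ put
$$E_j=D_j\cap f^{-(l+1-j)}(B_{l+1}),\qquad W_j=D_j\cap f^{-(l+1-j)}(D_{l+1}).$$
We have $B_j\subset E_j$, and $K_j'\subset E_j$ for $k<j\le l$ by~\eqref{into}
and~\eqref{low}. So for $k<j\le l$, all $m_{j+1}-1$ critical points of $f$ in
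$D_j$ lie in $E_j$. For $j=k$ the same is true with the exception of $a$, which
is not in $W_k$ by~\eqref{high}. The map $f:W_j\to W_{j+1}$ is proper of degree
$m_{j+1}$. By Lemma~\ref{count}, $W_j$ is connected for $j>k$, and $W_k$ has
exactly two components. Let $W^0$ be the one containing $B_k$ and $W^1$ the other.

\begin{lemma}\label{wind}
The set $W^1\cap E_k$ contains a path on which
$x_k\le\log|z|\le x_k+2\sqrt{x_k}$ and along which $\arg z$ increases by at least
$2\pi N_b$.
\end{lemma}
\begin{proof}
Put $H_j=\sum_{i=j}^{l-1}1/i$. We show by downward induction that, for
$k<j\le l$, every $\xi\in\Sigma_j$ is the initial point of a path in $E_j$ on
which
$$x_j+(1-6/j)\Delta_j\le\log|z|\le\log|\xi|$$
and along which $\arg z$ increases by at least $\frac12(1-6/j)\Delta_jH_j$.

For $j=l$ the constant path will do. For $j<l$ we go from $\xi$ inwards through
$\Sigma_j$, along the spiral to $p$, and then along the radius to $q_j/x_j$.
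By~\eqref{into} this path lies in $E_j$, and $\arg z$ increases by at least
$\Delta_j/j-1$. We continue with the lift of the path which the induction
hypothesis provides for $f(q_j/x_j)\in\Sigma_{j+1}$. This lift stays in the
annulus where~\eqref{mono} holds. On it, $\log|z|-x_j$ and the change of $\arg z$
are therefore obtained from the corresponding quantities for the image by
dividing by $m_j$, up to an error $o(1)$. The assertion for $j$ now follows
from~\eqref{rec}, since $L_j$ is large and
$$\Big(1-\frac6{j+1}\Big)\Big(1-\frac4{j^2}\Big)\ge1-\frac6j+\frac1{j^2}.$$

Take the path for $j=k+1$ and $\xi=w_{k+1}$, and lift it to $W^1$ by the proper
map $f:W^1\to W_{k+1}$. Recall that $\Delta_{k+1}=m_k\sqrt{x_k}$.
By~\eqref{open2}, \eqref{xopen} and the maximum principle, the lift lies in
$$x_k+\tfrac14\sqrt{x_k}\le\log|z|\le x_k+2\sqrt{x_k}.$$
There $f(z)=(1+o(1))c_{k+1}z^{m_k+1}$. So $\arg z$ increases along the lift by at
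least $\frac15\sqrt{x_k}H_{k+1}$, which exceeds $2\pi N_b$ by~\eqref{stop}.
\end{proof}

\subsection*{The complementary components}
Put $F_b=f^{k_b-k_0}$. We call the components of $D_{k_0}\cap F_b^{-1}(D_{k_b})$
the \emph{pieces} of generation $b$. For such a piece $Q$, the map
$F_b:Q\to D_{k_b}$ is proper of degree at most $N_b$. Its critical values lie in
$B_{k_b}$. Indeed, at each step a critical point of $f$ in $D_j$ either lies in
$E_j$, or it is one of the points $a$, whose orbit leaves the discs. By
Lemma~\ref{count}, the set
$$Q^\flat=Q\cap F_b^{-1}(B_{k_b})$$
is connected, and $F_b$ is a covering from the annulus
$Q\setminus\overline{Q^\flat}$ onto $D_{k_b}\setminus\overline{B_{k_b}}$.

The pieces $Q'$ of generation $b+1$ in $Q$ are relatively compact in $Q$. Each is
mapped by $F_b$ onto $W^0$ or $W^1$, and both cases occur. So there are
uncountably many nested sequences of pieces. Their intersections are the
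components of $X_0$.

We claim that, for $b\ge1$,
\begin{equation}\label{diam}
\diam Q'^{\,\flat}\ge\diam Q^\flat-Ce^{2x_{k_0}}/\sqrt{x_{k_b}}.
\end{equation}
If $F_b(Q')=W^0$, then $Q'$ is the whole preimage of $W^0$ in $Q$ by
Lemma~\ref{count}, and $Q^\flat\subset Q'^{\,\flat}$. If $F_b(Q')=W^1$, then
$Q'^{\,\flat}$ contains a lift $\gamma$ of the path in Lemma~\ref{wind}. In the
annulus $Q\setminus\overline{Q^\flat}$ we have $F_b=\omega^d$, where $d\le N_b$
and $\omega$ is a conformal map onto a round annulus. Along $\gamma$, the
argument of $\omega$ increases by at least $2\pi$.

Let $\Gamma\subset Q$ be the Jordan curve on which $\log|F_b|=x_{k_b}$. It
surrounds $Q^\flat$. Every point of $\Gamma$ is joined to $\gamma$ by an arc on
which $\arg\omega$ is constant and $\log|F_b|$ varies by at most
$2\sqrt{x_{k_b}}$. Since $F_b$ covers $\ann(e^{x_{k_b}/2},e^{2x_{k_b}})$, this
arc has hyperbolic length at most $C/\sqrt{x_{k_b}}$ in
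$Q\setminus\overline{Q^\flat}$, and hence in $D_{k_0}$. Its Euclidean length is
thus at most $Ce^{2x_{k_0}}/\sqrt{x_{k_b}}$. This proves~\eqref{diam}.

For the two pieces of generation $1$ we have $\diam Q^\flat\ge2$, since $Q^\flat$
contains either $B_{k_0}$ or the path of Lemma~\ref{wind}. By~\eqref{stop}, the
sum of the error terms in~\eqref{diam} is less than $1$. We conclude that every
component of $X_0$ has diameter at least $1$.

By~\eqref{compl}, these are components of $\C\setminus U_0$. If we take
$z_0\in V_{k_0}$ in Theorem~A, then $A_i$ contains $V_{k_0+i}$. By
Lemma~\ref{holes}, the inner components of $U_i$ are the images of the components
of $X_0$ under $f^i$, and each has only finitely many preimages in $X_0$. So
there are uncountably many of them, and none is a point. In particular, $U_0$ has
infinite inner connectivity.

Finally, let $X$ be any bounded component of $\C\setminus U_0$. Applying
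Theorem~A(iii) to a Jordan curve in $U_0$ around $X$, we see that $f^i(X)$ is an
inner component of $U_i$ for large $i$. Hence $X$ is not a point. This completes
the proof of Theorem~\ref{thm2}.

\begin{remark}
Within a block, our upper bound for $\log m_{j+1}$ is a constant multiple of
$x_j/\sqrt{x_k}$, and the blocks are extremely long. So the construction only
shows that $(\log\log M(r,f))/\log r$ tends to $0$ very slowly. We have not
determined where, between~\eqref{growth} and order zero, the conclusion of
Theorem~\ref{thm1} ceases to hold.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ba76} I.~N. Baker, An entire function which has wandering domains,
J. Austral. Math. Soc. Ser. A 22 (1976), 173--176.
\bibitem{Ba84} I.~N. Baker, Wandering domains in the iteration of entire
functions, Proc. London Math. Soc. (3) 49 (1984), 563--576.
\bibitem{Ber} W. Bergweiler, Iteration of meromorphic functions,
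Bull. Amer. Math. Soc. (N.S.) 29 (1993), 151--188.
\bibitem{BRS} W. Bergweiler, P.~J. Rippon and G.~M. Stallard, Multiply connected
wandering domains of entire functions, Proc. London Math. Soc. (3) 107 (2013),
1261--1301.
\bibitem{BZ} W. Bergweiler and J.-H. Zheng, On the uniform perfectness of the
boundary of multiply connected wandering domains, J. Aust. Math. Soc. 91 (2011),
289--311.
\bibitem{Beu} A. Beurling, \'Etudes sur un probl\`eme de majoration, Thesis,
Uppsala, 1933.
\bibitem{BL} J. Burkart and K. Lazebnik, Transcendental Julia sets of minimal
Hausdorff dimension, arXiv:2109.05001.
\bibitem{GM} J.~B. Garnett and D.~E. Marshall, Harmonic Measure, Cambridge
University Press, Cambridge, 2005.
\bibitem{KS} M. Kisaka and M. Shishikura, On multiply connected wandering domains
of entire functions, in: Transcendental Dynamics and Complex Analysis, London
Math. Soc. Lecture Note Ser. 348, Cambridge University Press, 2008, 217--250.
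\bibitem{NRS} D.~A. Nicks, P.~J. Rippon and G.~M. Stallard, Baker's conjecture
for functions with real zeros, Proc. London Math. Soc. (3) 117 (2018), 100--124.
\bibitem{Pom} Ch. Pommerenke, Univalent Functions, Vandenhoeck \& Ruprecht,
G\"ottingen, 1975.
\bibitem{RS13} P.~J. Rippon and G.~M. Stallard, A sharp growth condition for a
fast escaping spider's web, Adv. Math. 244 (2013), 337--353.
\bibitem{RS19} P.~J. Rippon and G.~M. Stallard, Eremenko points and the structure
of the escaping set, Trans. Amer. Math. Soc. 372 (2019), 3083--3111.
\end{thebibliography}

\end{document}
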